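\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\YES}{\mathcal{YES}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\guard}{\mathrm{guard}}
\newcommand{\moved}{\mathrm{moved}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Distribution-free junta testing needs almost $k$ quantum queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\Omega(k/\sqrt{\log k})$ quantum queries are needed to test whether a Boolean function is a $k$-junta or is $1/4$-far from every $k$-junta under an unknown distribution. The bound holds even if the tester gets exponentially many coherent calls to the distribution for free. It nearly matches the $O(k)$-query tester of Belovs, and it shows that the quadratic quantum speedup for junta testing under the uniform distribution does not extend to the distribution-free model. For distance parameter $\eps\ge 2^{-k^{1/3}}$, we show that the quantum query complexity is $k/\sqrt{\eps}$ up to a factor of $O(\log(k/\eps))$.
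\end{abstract}

\section{Introduction}

A function $f\colon\zo^n\to\zo$ is a \emph{$k$-junta} if it depends on at most $k$ of its variables. Testing juntas has been a central problem in property testing since the work of Fischer et al.\ \cite{FKRSS04}. Under the uniform distribution it is well understood. For constant distance $\eps$, classical testers need $\Theta(k\log k)$ queries \cite{Bla09,Sag18}, and quantum testers do quadratically better. At{\i}c{\i} and Servedio \cite{AS07} gave an $O(k/\eps)$-query quantum tester, and Ambainis et al.\ \cite{ABRW16} improved this to $\tilde O(\sqrt{k/\eps})$. Bun, Kothari and Thaler \cite{BKT18} proved a lower bound of $\tilde\Omega(\sqrt k)$. Very recently Bao, Gao and Yao \cite{BGY26} obtained the tight bound $\Theta(\sqrt{k/\eps})$ for $\eps\ge2^{-k/16}$.

In the \emph{distribution-free} model \cite{GGR98,HK07}, distance is measured under an unknown distribution $\D$ that the tester can sample. Chen et al.\ \cite{CLSSX18} gave an adaptive classical tester with $\tilde O(k^2)/\eps$ queries, and Bshouty \cite{Bsh19} improved this to $\tilde O(k/\eps)$. So classically the two models have nearly the same complexity. The best known quantum tester, due to Belovs \cite{Bel19}, makes $O(k/\eps)$ queries. To our knowledge, the best published lower bound on the number of quantum queries is the $\Omega(\sqrt{k/\eps})$ inherited from the uniform case. This leaves a quadratic gap: does the quantum speedup survive when the distribution is unknown?

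\paragraph{The role of access to the distribution.} A quantum tester could be given classical samples from $\D$, copies of $\sum_x\sqrt{\D(x)}\ket x$, a unitary that prepares this state together with its inverse, or an oracle for the probabilities $\D(x)$. A convincing negative answer should not rest on a weak form of access, or on a shortage of samples. We therefore use \emph{table access}. Our hard distributions are uniform over the graph $\{(r,X(r)):r\in\zo^m\}$ of a function $X$, and the tester may query $X$ in superposition. Each of the four kinds of access above can be simulated with at most two calls to $X$.

Our main result is that the speedup does not survive, even when table access is essentially free.

\begin{theorem}[Main]\label{thm:main}
There are absolute constants $c,C,k_0>0$ for which the following holds. Let $k\ge k_0$, $2^{-k^{1/3}}\le\eps\le1/4$, $L=\ln(k/\eps)$ and $n\ge CkL$. Suppose that a quantum algorithm makes $q$ queries to $f\colon\zo^n\to\zo$, makes at most $2^{k/20}$ calls to a table for $\D$, and satisfies:
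\begin{itemize}
\item if $f$ is a $k$-junta, it accepts with probability at least $2/3$;
\item if $f$ is $\eps$-far from every $k$-junta under $\D$, it rejects with probability at least $2/3$.
\end{itemize}
Then
\[
q\ \ge\ c\cdot\max\left\{\frac{k}{\sqrt L},\ \frac{k}{L\sqrt\eps}\right\}.
\]
\end{theorem}

Belovs's tester, combined with amplitude amplification, uses $O(k/\sqrt\eps)$ oracle calls in total (Theorem \ref{thm:upper}). Theorem \ref{thm:main} therefore determines the quantum query complexity up to a factor of $O(\log(k/\eps))$ in its range of parameters, and up to $O(\sqrt{\log k})$ for constant $\eps$. We do not know whether this last factor can be removed.

\subsection{A very high-level overview of the lower bound}

Distribution-free testers work in stages. They find relevant variables, hold those variables fixed, and re-randomize the others in order to find more. The $\sqrt k$-query quantum testers avoid this process: they count relevant variables without learning which ones they are. We construct instances on which the learning cannot be skipped.

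Our functions have a hidden \emph{pool} of about $k/2$ relevant variables. The yes- and no-instances both use the pool, so finding pool variables does not tell them apart. The no-instances have many further relevant variables. To detect one, a tester must flip a constant fraction of the coordinates of a sample while flipping few pool variables. We prove that producing such a set of coordinates takes almost $k$ quantum queries.

\subsection{A more detailed overview of the construction and why it works}

An input is a pair $(u,y)$, where $u$ is an address of about $k/2$ bits. Each address has a reference string $a_u$ and two sets of $b=\Theta(\log(k/\eps))$ coordinates. The \emph{guards} $B_u$ are drawn from the pool, and the \emph{secret block} $C_u$ is drawn from all coordinates of $y$. A no-function equals $1$ when $y$ agrees with $a_u$ on every guard and differs from $a_u$ on more than a quarter of the secret block. Every sample agrees with $a_u$ on the guards. Samples labeled $0$ also agree with $a_u$ on the secret block, whereas samples labeled $1$ are random there. The label is thus decided by a block that a small junta almost never reads.

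The two kinds of samples reveal different things.
\begin{enumerate}
\item Near a $1$-sample the function looks like a conjunction on the guards. The guards are easy to find. The secret block is invisible, since reaching a $0$ through it requires guessing $a_u$ on most of $C_u$.
\item Near a $0$-sample the function looks identically zero. A small move does not change enough of the secret block, and a large move flips a guard unless it is chosen to avoid the pool.
\end{enumerate}
In a yes-function these appearances are accurate: each address holds either a conjunction or the zero function. Addresses essentially never repeat among the samples, so the tester has to learn the pool from $1$-samples and then use it at a $0$-sample.

To bound the rate at which it learns, we view its state as a function of the hidden data and give exponentially large weight to components that depend on many pool variables. We show that each query increases the weighted norm only slightly. One choice of weights shows that a query learns $O(\sqrt b)$ pool variables. A second choice accounts for the cost $1/\sqrt\eps$ of finding each new $1$-sample.

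\subsection{Relation to previous work}

The closest work is that of Belovs \cite{Bel19}. Besides giving the $O(k/\eps)$ tester, he shows that quantum examples alone do not allow efficient testing, in part by reducing quantum samples from a randomized distribution to classical ones. We make a similar reduction using Zhandry's small-range distributions \cite{Zha12}. Making the label of a sample robust to small perturbations is an idea from the non-adaptive lower bound of \cite{CLSSX18}.

Our way of tracking what the algorithm knows follows Zhandry's recording technique \cite{Zha19} and its version for biased bits \cite{HM21}. Exponential weights on knowledge come from the multiplicative adversary method \cite{Amb10,Spa08}, and the counting step in Claim \ref{claim:low} is in the spirit of \cite{FGGS99}. The new ingredients are the construction, in which guards are visible from one kind of sample and needed at the other, and the weights used to analyze it.

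\subsection{Organization}

Section \ref{sec:background} gives background and the results we use from prior work. Section \ref{sec:structural} proves that a hidden pool is hard to avoid. Section \ref{sec:lower} describes the hard instances and proves Theorem \ref{thm:main}. Section \ref{sec:upper} gives the upper bound.

\section{Background}\label{sec:background}

We write $[n]=\{1,\dots,n\}$ and $\Delta(y,y')=\{j:y_j\ne y'_j\}$. The string $x^{T}$ is $x$ with the coordinates in $T$ flipped. A function $f$ is \emph{$\eps$-far} from $g$ under $\D$ if $\Pr_{x\sim\D}[f(x)\ne g(x)]\ge\eps$.

A quantum query to $f$ is the unitary $\ket{x,c}\mapsto\ket{x,c\oplus f(x)}$, and calls to a table $X$ are defined in the same way. Measurements are deferred and random choices are made in ancilla registers, so an algorithm is a sequence of queries and oracle-independent unitaries followed by one measurement. For operators, $\|\cdot\|$ is the operator norm.

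\subsection{Useful tools from prior work}

\begin{fact}[Hoeffding \cite{Hoe63}]\label{fact:hoeffding}
Let $Y$ be a sum of $\ell$ independent $\zo$-valued random variables, or the size of the intersection of a fixed set with a uniformly random $\ell$-subset of a ground set. For $s>0$, each of $\Pr[Y\ge\E Y+s]$ and $\Pr[Y\le\E Y-s]$ is at most $e^{-2s^2/\ell}$.
\end{fact}

\begin{fact}[Hybrid argument \cite{BBBV97}]\label{fact:hybrid}
Consider a $q$-query algorithm and two functions $f,f_0$. Run the algorithm with oracle $f_0$ and measure the query register just before the $t$-th query. Let $w_t$ be the probability that the outcome is a point where $f\neq f_0$. Then the acceptance probabilities with oracles $f$ and $f_0$ differ by at most $2\sum_{t=1}^q\sqrt{w_t}$.
\end{fact}

\begin{fact}[Small-range distributions \cite{Zha12}]\label{fact:smallrange}
Let $\mu$ be a distribution on a finite set, and let $X$ be a table whose entries are drawn independently from $\mu$. Let $X'(r)=Y_{h(r)}$, where $Y_1,\dots,Y_R$ are drawn independently from $\mu$ and $h$ is a uniformly random function into $[R]$. An algorithm making $s$ quantum calls distinguishes $X$ from $X'$ with advantage at most $27s^3/R$.
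\end{fact}

\begin{fact}[Amplitude amplification \cite{BHMT02}]\label{fact:aa}
Suppose that a unitary procedure produces a marked outcome with probability at least $\delta$. Then $O(1/\sqrt\delta)$ uses of the procedure, its inverse and a test for being marked produce a marked outcome with probability at least $1/2$.
\end{fact}

\section{New structural results: a hidden pool is hard to avoid}\label{sec:structural}

This section studies a problem that does not mention juntas. Let $N=\kappa M$, and split $[N]$ into $\kappa$ blocks of size $M$. Fix sets $A_1,\dots,A_R\subseteq[\kappa]$, each of size $b\ge1$, and fix $\theta\in(0,1)$. All of these are known to the algorithm.

The hidden data consist of independent random variables $p_1,\dots,p_\kappa$ and $\tau_1,\dots,\tau_R$. Here $p_j$ is uniform in the $j$-th block, and $\tau_i\in\zo$ has mean $\theta$. The \emph{pool} is $P=\{p_1,\dots,p_\kappa\}$. A \emph{guard query} is a quantum query to the function
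\begin{equation}\label{eq:guardquery}
(i,S)\ \longmapsto\ \tau_i\cdot\one\big[\,p_j\notin S\text{ for all }j\in A_i\,\big],\qquad i\in[R],\ S\subseteq[N].
\end{equation}
We also allow a null query, whose answer is always $0$.

\begin{definition}
A set $S\subseteq[N]$ \emph{evades} $P$ if $|S|\ge N/8$ and $|S\cap P|\le\kappa/16$.
\end{definition}

\begin{lemma}\label{lem:evade}
Let $\gamma=1/4000$ and
\[
t^*=\max\left\{\frac{\gamma\kappa}{4\sqrt b},\ \frac{\gamma\kappa}{12\,b\sqrt\theta}\right\}.
\]
An algorithm that makes $t\le t^*$ guard queries outputs a set that evades $P$ with probability at most $4e^{-\gamma\kappa/b}$.
\end{lemma}

\subsection{The state as a function of the hidden data}

Let $\mathcal K$ be the space of complex functions of $(p,\tau)$, with inner product $\E[\bar gh]$. It is a tensor product with one factor for each $p_j$ and one for each $\tau_i$. The final state $\Psi(p,\tau)$ of the algorithm, viewed as a function of $(p,\tau)$, is a unit vector $\Psi$ in $\mathcal H\otimes\mathcal K$, where $\mathcal H$ is the algorithm's own space.

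Split each factor of $\mathcal K$ into the constant functions and the mean-zero functions. For $Z\subseteq[\kappa]$ and $T\subseteq[R]$, let $E_{Z,T}$ project onto the mean-zero part in the factors indexed by $Z$ and $T$, and onto the constants in all other factors. These projectors are mutually orthogonal and sum to the identity. The vector $\Psi_Z=\sum_TE_{Z,T}\Psi$ is a function of $\tau$ and $(p_j)_{j\in Z}$ only. Write
\[
\Psi^{\rm low}=\sum_{|Z|\le\gamma\kappa}\Psi_Z,\qquad \Psi^{\rm high}=\Psi-\Psi^{\rm low}.
\]
Let $\Gamma$ be the projector that, for each $p$, selects the outputs that evade $P$. The success probability is $\|\Gamma\Psi\|^2$.

\begin{claim}\label{claim:low}
$\|\Gamma\Psi^{\rm low}\|\le e^{-\kappa/400}$.
\end{claim}

\begin{proof}
Fix $Z$ with $|Z|\le\gamma\kappa$, the values $(p_j)_{j\in Z}$, and a set $S$ with $|S|\ge N/8$. The events $p_j\in S$ for $j\notin Z$ are independent, and their probabilities sum to at least $|S|/M-|Z|\ge\kappa/8-\gamma\kappa$. By Fact \ref{fact:hoeffding}, $S$ evades $P$ with conditional probability at most
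\[
\exp\big(-2(1/16-\gamma)^2\kappa\big)\le e^{-\kappa/130}.
\]
Since $\Psi_Z$ does not depend on $(p_j)_{j\notin Z}$, this gives $\|\Gamma\Psi_Z\|^2\le e^{-\kappa/130}\|\Psi_Z\|^2$.

There are at most $(e/\gamma)^{\gamma\kappa}\le e^{\kappa/400}$ such sets $Z$, and $\sum_Z\|\Psi_Z\|^2=1$. The triangle inequality and Cauchy--Schwarz give $\|\Gamma\Psi^{\rm low}\|^2\le e^{\kappa/400-\kappa/130}\le e^{-\kappa/200}$.
\end{proof}

To bound $\Psi^{\rm high}$, we describe a query as an operator on $\mathcal K$. Use the Hadamard basis for the answer qubit and the computational basis for the query register. The query is then block diagonal, and each block is either $I$ or
\[
O_{i,S}=I-2\,\Theta_i\,Q,\qquad Q=\prod_{j\in A_i}Q_j.
\]
Here $\Theta_i$ is multiplication by $\tau_i$, and $Q_j$ is multiplication by $\one[p_j\notin S]$. These are orthogonal projectors acting on different factors.

\begin{claim}\label{claim:weights}
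Let $W=\sum_{Z,T}w(Z,T)E_{Z,T}$, where $w(\emptyset,\emptyset)=1$ and $w(Z,T)\ge e^{\eta|Z|}$ for some $\eta>0$. Suppose that $G\ge1$ and $\|WO_{i,S}W^{-1}\|\le G$ for all $i,S$. Then after $t$ queries, $\|\Psi^{\rm high}\|\le G^te^{-\eta\gamma\kappa}$.
\end{claim}

\begin{proof}
The initial state is a constant function, so $W$ fixes it. The algorithm's own unitaries act on $\mathcal H$ and commute with $W$. Each query multiplies the norm of $W$ applied to the state by at most $G$. Hence $e^{\eta\gamma\kappa}\|\Psi^{\rm high}\|\le\|W\Psi\|\le G^t$.
\end{proof}

\subsection{A query learns about $\sqrt b$ pool variables}

The following fact says that conjugating a projector by a mild weight increases its norm only to second order.

\begin{claim}\label{claim:cosh}
Let $\Pi$ and $\Phi$ be orthogonal projectors, let $\eta\ge 0$, and let $V=I+(e^\eta-1)\Phi$. Then $\|V\Pi V^{-1}\|\le\cosh\eta$.
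\end{claim}

\begin{proof}
The square of the norm is the largest eigenvalue of $V\Pi V^{-2}\Pi V$. This operator has the same nonzero eigenvalues as $(\Pi V^{-2}\Pi)(\Pi V^2\Pi)$. On the range of $\Pi$, the two factors are $I+(e^{-2\eta}-1)\Pi\Phi\Pi$ and $I+(e^{2\eta}-1)\Pi\Phi\Pi$. An eigenvalue $x\in[0,1]$ of $\Pi\Phi\Pi$ therefore contributes the eigenvalue
\[
\big(1+(e^{-2\eta}-1)x\big)\big(1+(e^{2\eta}-1)x\big)=1+4x(1-x)\sinh^2\eta\le\cosh^2\eta.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:first}
After $t$ queries, $\|\Psi^{\rm high}\|\le5^te^{-\gamma\kappa/\sqrt b}$.
\end{claim}

\begin{proof}
Take $\eta=1/\sqrt b$ and $w(Z,T)=e^{\eta|Z|}$. Then $W$ is a tensor product of operators $V_j$ of the form in Claim \ref{claim:cosh}, one on the factor of each $p_j$. It commutes with $\Theta_i$. Therefore
\[
\|W\Theta_iQW^{-1}\|\le\prod_{j\in A_i}\|V_jQ_jV_j^{-1}\|\le(\cosh\eta)^b\le e^{b\eta^2/2}=\sqrt e.
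\]
So Claim \ref{claim:weights} applies with $G=5\ge1+2\sqrt e$.
\end{proof}

\subsection{Each new set of guards costs $1/\sqrt\theta$ queries}

An algorithm that has found an index with $\tau_i=1$ can query it many times, so the weights above cannot gain a factor of $\sqrt\theta$. We instead charge for all of $A_i$ as soon as the state depends on $\tau_i$.

\begin{claim}\label{claim:second}
After $t$ queries, $\|\Psi^{\rm high}\|\le e^{6t\sqrt\theta-\gamma\kappa/b}$.
\end{claim}

\begin{proof}
Let $A(T)=\bigcup_{i\in T}A_i$, and take $\eta=1/b$ and $w(Z,T)=e^{|Z\cup A(T)|/b}$.

Fix $i$ and $S$, and let $\Phi_i$ project onto the mean-zero part of the factor of $\tau_i$. That factor has the orthonormal basis $1$ and $\chi=(\tau_i-\theta)/\sqrt{\theta(1-\theta)}$. On it, $\Phi_i$ projects onto $\chi$ and $\Theta_i$ projects onto $\sqrt\theta\cdot1+\sqrt{1-\theta}\cdot\chi$. Hence $\|\Theta_i-\Phi_i\|=\sqrt\theta$. Write
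\begin{equation}\label{eq:split}
O_{i,S}=(I-2\Phi_iQ)-2(\Theta_i-\Phi_i)Q.
\end{equation}

Factor $W=W_0W_1$, where $W_0$ and $W_1$ have the weights
\[
w_0(Z,T)=e^{|(Z\cup A(T))\setminus A_i|/b},\qquad w_1(Z,T)=e^{|(Z\cup A(T))\cap A_i|/b}.
\]
The weight $w_0$ depends only on $Z\setminus A_i$ and $T\setminus\{i\}$. So $W_0$ commutes with $Q$, $\Theta_i$ and $\Phi_i$.

The weight $w_1$ lies in $[1,e]$ and equals $e$ whenever $i\in T$. So $W_1\Phi_i=\Phi_iW_1=e\Phi_i$. Since $Q$ commutes with $\Phi_i$, it follows that $W_1$ commutes with $\Phi_iQ$.

The first term of (\ref{eq:split}) is thus a unitary that commutes with $W$. After conjugation by $W$, the second term has norm at most $2\|W_1\|\,\|W_1^{-1}\|\sqrt\theta\le2e\sqrt\theta$. So Claim \ref{claim:weights} applies with $G=e^{6\sqrt\theta}\ge1+2e\sqrt\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:evade}]
If $t\le\gamma\kappa/(4\sqrt b)$, we use Claim \ref{claim:first}. If $t\le\gamma\kappa/(12b\sqrt\theta)$, we use Claim \ref{claim:second}. In both cases $\|\Psi^{\rm high}\|\le e^{-\gamma\kappa/(2b)}$. Together with Claim \ref{claim:low}, this gives
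\[
\|\Gamma\Psi\|\le e^{-\kappa/400}+e^{-\gamma\kappa/(2b)}\le2e^{-\gamma\kappa/(2b)}.\qedhere
\]
\end{proof}

\section{Detailed description of the lower bound}\label{sec:lower}

Fix $k$, $\eps$ and $L$ as in Theorem \ref{thm:main}, and set
\[
\kappa=\lfloor k/2\rfloor,\quad b=\lceil128L\rceil,\quad M=100b,\quad N=\kappa M,\quad\theta=2\eps,\quad R=\big\lceil2700\cdot2^{3k/20}\big\rceil.
\]
We have $b=O(k^{1/3})$ and $\theta\le1/2$. Throughout, $k$ is sufficiently large, and $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly in $\eps$.

\subsection{The hard instances}

We define two distributions, $\YES$ and $\NO$, over pairs $(f,\mu)$. Here $f$ is a Boolean function and $\mu$ is a distribution, both on $\zo^\kappa\times\zo^N$.

Draw the pool $P=\{p_1,\dots,p_\kappa\}$ as in Section \ref{sec:structural}. For each address $u\in\zo^\kappa$, independently draw
\begin{itemize}
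\item a uniform $b$-subset $A_u$ of $[\kappa]$, which defines the guards $B_u=\{p_j:j\in A_u\}$;
\item a uniform $b$-subset $C_u$ of $[N]$, the secret block;
\item a uniform reference string $a_u\in\zo^N$.
\end{itemize}
Define
\[
\guard_u(y)=\one\big[\Delta(y,a_u)\cap B_u=\emptyset\big],\qquad
\moved_u(y)=\one\big[\,|\Delta(y,a_u)\cap C_u|>b/4\,\big].
\]

\medskip\noindent\textbf{The distribution $\YES$.} Give each address an independent type $\tau_u\in\zo$ of mean $\theta$, and let
\[
f(u,y)=\tau_u\cdot\guard_u(y).
\]
To sample from $\mu$, draw $u$ uniformly, and then draw $y$ uniformly among the strings that agree with $a_u$ on $B_u$. The \emph{type} of this sample is $\tau_u$.

\medskip\noindent\textbf{The distribution $\NO$.} Let
\[
f(u,y)=\guard_u(y)\cdot\moved_u(y).
\]
To sample from $\mu$, draw $u$ uniformly and draw a fresh \emph{type} $\tau\in\zo$ of mean $\theta$. Then draw $y$ uniformly among the strings that agree with $a_u$ on $B_u$ if $\tau=1$, and on $B_u\cup C_u$ if $\tau=0$.

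\medskip
In both cases the type of a sample is not revealed to the algorithm.

\subsection{Key properties of the instances}

\begin{lemma}\label{lem:far}
Every $f$ in the support of $\YES$ is a $k$-junta. With probability $1-o(1)$ over $(f,\mu)\sim\NO$, the function $f$ is $(3\eps/2)$-far from every $k$-junta under $\mu$.
\end{lemma}

\begin{proof}
A yes-function depends only on the $\kappa$ address bits and the $\kappa$ pool variables.

For $\NO$, fix $P$. Given $J\subseteq[N]$ with $|J|\le k$, say that $u$ is \emph{hidden from $J$} if $C_u\cap(J\cup P)=\emptyset$. This fails with probability at most $b(k+\kappa)/N\le1/25$, independently for each $u$. By Fact \ref{fact:hoeffding}, it fails for more than $1/8$ of the addresses with probability at most $\exp(-2^\kappa/100)$. There are only $e^{O(k\log k)}$ sets $J$. So with probability $1-o(1)$, for every $J$ at least $7/8$ of the addresses are hidden from $J$. Assume that this holds.

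Let $g$ be a $k$-junta, and let $J$ be the set of coordinates of $y$ on which it depends. Condition on a sample having an address $u$ that is hidden from $J$. The restriction of $y$ to $J$ has the same distribution for both types. So $g$ equals $1$ with the same probability $\alpha$ for both types.

A sample of type $0$ has $f=0$. A sample of type $1$ has $\guard_u(y)=1$ and is uniform on $C_u$, so it has $f=0$ with probability at most $e^{-b/8}$. The conditional error of $g$ is therefore at least
\[
(1-\theta)\alpha+\theta\big(1-\alpha-e^{-b/8}\big)\ge\theta\big(1-e^{-b/8}\big),
\]
where we used $\theta\le1/2$. The total error is at least $\frac78\theta(1-e^{-b/8})\ge3\eps/2$.
\end{proof}

Next we show that table access can be replaced by classical samples.

\begin{lemma}\label{lem:table}
Suppose there is a $q$-query tester as in Theorem \ref{thm:main}. Then there is a quantum algorithm $\mathcal A$ that receives $R$ independent classical samples from $\mu$, makes $q$ queries to $f$, and satisfies
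\[
\Pr_{\YES}[\mathcal A\text{ accepts}]-\Pr_{\NO}[\mathcal A\text{ accepts}]\ge1/4.
\]
\end{lemma}

\begin{proof}
Let $m=3k$ and $n_0=m+\kappa+N=O(kL)$. We may assume that $n=n_0$, since any further coordinates can be ignored by the function and fixed to $0$ by the distribution.

Given $(f,\mu)$, draw a table $X$ on $\zo^m$ whose entries are independent samples from $\mu$. Let $\D$ be uniform over the points $(r,X(r))$, and let $\tilde f(r,u,y)=f(u,y)$. If $f$ is a $k$-junta, then so is $\tilde f$.

Now suppose that $f$ is $(3\eps/2)$-far from every $k$-junta under $\mu$, and fix a $k$-junta $g$ on $n_0$ variables. Each $g(r,\cdot)$ is a $k$-junta. So the events $g(r,X(r))\ne f(X(r))$ are independent over $r$, and each has probability at least $3\eps/2$. By Fact \ref{fact:hoeffding}, the error of $g$ under $\D$ is at most $\eps$ with probability at most $\exp(-2^m\eps^2/2)\le\exp(-2^{2k})$. There are at most $n_0^k2^{2^k}$ choices of $g$. So with probability $1-o(1)$, $\tilde f$ is $\eps$-far from every $k$-junta under $\D$.

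Together with Lemma \ref{lem:far}, this shows that the acceptance probabilities of the tester under $\YES$ and $\NO$ differ by at least $1/3-o(1)$.

The algorithm $\mathcal A$ takes its samples $Y_1,\dots,Y_R$, draws a random function $h\colon\zo^m\to[R]$, and runs the tester with the table $r\mapsto Y_{h(r)}$. Apply Fact \ref{fact:smallrange} for each fixed $(f,\mu)$. The change of table alters the acceptance probability by at most $27\cdot2^{3k/20}/R\le1/100$, and the lemma follows.
\end{proof}

\subsection{Both instances look like the same function}

Write the samples as $(u_i,y_i)$ with types $\tau_i$, for $i\in[R]$. The addresses $u_i$ are distinct except with probability $R^2/2^\kappa=o(1)$. From now on we condition on their being distinct.

Each $a_{u_i}$ is uniform and is involved in only one sample. So the instance and the samples can be generated in the following order, in both $\YES$ and $\NO$.
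\begin{enumerate}
\item Independently draw the tuple of distinct addresses $u_i$, uniform strings $y_i$, types $\tau_i$ of mean $\theta$, the pool, and all the sets $A_u$ and $C_u$.
\item Let $a_{u_i}$ agree with $y_i$ on $B_{u_i}$. In $\NO$, if $\tau_i=0$, let it also agree with $y_i$ on $C_{u_i}$. Draw all remaining bits of all reference strings uniformly. In $\YES$, set $\tau_{u_i}=\tau_i$ and draw the types of the unsampled addresses.
\end{enumerate}
Define the \emph{base function} $f_0$ by
\[
f_0(u_i,y)=\tau_i\cdot\one\big[\Delta(y,y_i)\cap B_{u_i}=\emptyset\big]\quad\text{for }i\in[R],
\]
and $f_0(u,y)=0$ for every unsampled address $u$. The samples and $f_0$ are determined in Step~1, so they have the same joint distribution in $\YES$ and in $\NO$.

\begin{lemma}\label{lem:onequery}
Let $t\le t^*$, with $t^*$ as in Lemma \ref{lem:evade}. Draw an instance and samples from either $\YES$ or $\NO$. Run $\mathcal A$ on the samples with oracle $f_0$, and measure the query register just before the $t$-th query, obtaining $(u,y)$. Then
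\[
\Pr\big[f(u,y)\ne f_0(u,y)\big]\le3e^{-b/32}.
\]
\end{lemma}

\begin{proof}
The distribution of $(u,y)$ is determined by
\[
\mathcal V=\Big((u_i,y_i,\tau_i)_{i\in[R]},\ p,\ (A_{u_i})_{i:\tau_i=1}\Big).
\]
Condition on $\mathcal V$ and on the outcome $(u,y)$. All other random variables keep the distribution that they have given $\mathcal V$ alone. There are three cases.

\medskip\noindent\textbf{Case 1: $u$ is unsampled.} Here $f_0(u,y)=0$, and $f(u,y)=1$ requires $\guard_u(y)=1$. Since $a_u$ is uniform, this has probability $2^{-b}$.

\medskip\noindent\textbf{Case 2: $u=u_i$ and $\tau_i=1$.} Here $f_0(u,y)=\guard_u(y)$. In $\YES$ there is no disagreement. In $\NO$, a disagreement requires $\moved_u(y)=0$.

The string $a_u$ is uniform outside $B_u$, and $N\ge100b$. By Fact \ref{fact:hoeffding}, $|\Delta(y,a_u)|\ge3N/8$ except with probability $e^{-N/40}$. The set $C_u$ is uniform and independent of $a_u$. So when $|\Delta(y,a_u)|\ge3N/8$, we have $\moved_u(y)=0$ with probability at most $e^{-b/32}$. The total is at most $2e^{-b/32}$.

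\medskip\noindent\textbf{Case 3: $u=u_i$ and $\tau_i=0$.} Here $f_0(u,y)=0$, and in $\YES$ there is again no disagreement. In $\NO$, let $S=\Delta(y,y_i)$. Since $a_u$ agrees with $y_i$ on $B_u\cup C_u$, a disagreement requires
\[
|S\cap C_u|>b/4\qquad\text{and}\qquad S\cap B_u=\emptyset.
\]
Neither $A_u$ nor $C_u$ is part of $\mathcal V$, so both are still uniform. If $|S|<N/8$, the first condition has probability at most $e^{-b/32}$. If $|S\cap P|>\kappa/16$, the second has probability at most $(15/16)^b\le e^{-b/16}$. The only remaining possibility is that $S$ evades $P$.

\medskip
Now remove the conditioning. Define $S=\Delta(y,y_i)$ if $u=u_i$, and $S=\emptyset$ if $u$ is unsampled. We have shown that
\[
\Pr\big[f(u,y)\ne f_0(u,y)\big]\le2e^{-b/32}+\Pr[S\text{ evades }P].
\]
To bound the last term, fix the samples $(u_i,y_i)$ and all the sets $A_{u_i}$. These are independent of $p$ and $(\tau_i)_{i\in[R]}$. Up to a known relabeling, a query to $f_0$ is now a guard query (\ref{eq:guardquery}) with $A_i=A_{u_i}$, or a null query. So $S$ is the output of an algorithm that makes fewer than $t^*$ guard queries. By Lemma \ref{lem:evade}, it evades $P$ with probability at most $4e^{-\gamma\kappa/b}$. This is at most $e^{-b/32}$, because $b=O(k^{1/3})$ and $\kappa/b=\Omega(k^{2/3})$.
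\end{proof}

\subsection{Final analysis of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a tester makes $q\le t^*$ queries, and let $\mathcal A$ be the algorithm given by Lemma \ref{lem:table}. Note that $t^*\le k/\sqrt\eps$ and $e^{-b/32}\le(\eps/k)^4$.

Condition on the sampled addresses being distinct. Apply Fact \ref{fact:hybrid} to each instance and each choice of samples, and then average using Jensen's inequality and Lemma \ref{lem:onequery}. In both $\YES$ and $\NO$, replacing $f$ by $f_0$ changes the acceptance probability of $\mathcal A$ by at most
\[
2q\sqrt{3e^{-b/32}}\le4\cdot\frac k{\sqrt\eps}\cdot\frac{\eps^2}{k^2}\le\frac4k.
\]
With oracle $f_0$, the acceptance probability is the same in the two cases. So the acceptance probabilities of $\mathcal A$ under $\YES$ and $\NO$ differ by at most $8/k+o(1)$, which contradicts Lemma \ref{lem:table}. Hence
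\[
q>t^*=\Omega\left(\max\left\{\frac k{\sqrt L},\ \frac k{L\sqrt\eps}\right\}\right).\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

The tester in this section is that of Belovs \cite{Bel19}, with its sampling step performed by amplitude amplification. We claim no novelty for it, and include the short analysis so that both bounds are available in the same model.

\begin{theorem}\label{thm:upper}
Suppose that $U\ket0=\sum_x\sqrt{\D(x)}\ket x\ket{\phi_x}$ for some unit vectors $\phi_x$. Then $k$-juntas can be $\eps$-tested under $\D$, with one-sided error, using $O(k/\sqrt\eps)$ calls to $f$, $U$ and $U^{-1}$.
\end{theorem}

\begin{proof}
Call a pair $(x,T)$ a \emph{witness} if $f(x)\ne f(x^T)$. In that case $T$ contains a relevant variable. The tester keeps a set $J$ of relevant variables and a list $\mathcal B$ of witnesses whose sets are disjoint from $J$ and from each other. Both start empty. It runs $16k$ rounds, rejects if ever $|J|+|\mathcal B|>k$, and accepts otherwise. It therefore never rejects a $k$-junta.

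Suppose that $f$ is $\eps$-far from every $k$-junta. We describe a round and show that it increases $2|J|+|\mathcal B|$ with probability at least $1/2$. This quantity never decreases.

\medskip\noindent\textbf{Case 1: $\mathcal B$ is empty.} Let $g$ be the junta on $J$ that takes the majority value of $f$ on each subcube obtained by fixing $J$. Since $|J|\le k$, we have $\Pr_{x\sim\D}[f(x)\ne g(x)]\ge\eps$. So for $x\sim\D$ and a uniform $T\subseteq[n]\setminus J$, the pair $(x,T)$ is a witness with probability at least $\eps/2$. By Fact \ref{fact:aa}, $O(1/\sqrt\eps)$ calls find a witness with probability at least $1/2$. The tester adds it to $\mathcal B$.

\medskip\noindent\textbf{Case 2: there is some $(x,T)\in\mathcal B$.} Let $\nu$ be the mean of $(-1)^f$ on the subcube $\{x^{T'}:T'\subseteq T\}$. With one query, the tester Fourier-samples $(-1)^f$ on this subcube. The result is a set of relevant variables in $T$, and it is nonempty with probability $1-\nu^2$. If it is nonempty, the tester adds it to $J$ and deletes $(x,T)$.

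Otherwise the tester splits $T$ uniformly into $T_1$ and $T_2$. Each of $x^{T_1}$ and $x^{T_2}$ is uniform in the subcube, so $f(x^{T_1})=f(x^{T_2})$ with probability at least $|\nu|$. If this happens, one $z\in\{x,x^T\}$ has the opposite value, and both $(z,T_1)$ and $(z,T_2)$ are witnesses. The tester replaces $(x,T)$ by these two. The round makes progress with probability at least $\max\{1-\nu^2,|\nu|\}\ge1/2$.

\medskip
After $2k+1$ successful rounds we have $|J|+|\mathcal B|>k$. By Fact \ref{fact:hoeffding}, this happens within $16k$ rounds with probability at least $1-e^{-4k}>2/3$.
\end{proof}

\end{document}
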